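\documentclass{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1}}
\newcommand{\WReach}{\mathrm{WReach}}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\clust}{\mathcal{X}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Clustering Graph Powers by Vertex Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short inductive proof of the theorem of Ne\v set\v ril, Ossona de Mendez, Pilipczuk, and Zhu that a fixed power of a sparse graph has a partition into cliques with a sparse quotient. The proof deletes one vertex, applies the triangle inequality, and yields the original bound. The same induction shows that, for powers of a class of bounded expansion, every such partition has a sparse quotient as soon as the quotient has bounded clique number. This removes the need for universal vertex orderings.
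\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{$d$th power} $G^d$ of a graph $G$ is obtained by joining every two distinct vertices that lie within distance $d$ of each other. Each ball of radius $d/2$ in $G$ becomes a clique in $G^d$, so powers of sparse graphs can be dense. Are large cliques the only reason for this?

Ne\v set\v ril, Ossona de Mendez, Pilipczuk, and Zhu~\cite{NOPZ} showed that they are. Their main theorem says that for every vertex ordering $\sigma$ of $G$, one can partition $G^d$ into cliques so that, for all $r$, the weak $r$-coloring number of the quotient is at most the weak $2dr$-coloring number of~$\sigma$. Combining it with the universal orderings of van den Heuvel and Kierstead~\cite{HK}, which are good for all radii at once, they deduced that powers of a class of bounded expansion have quotients of bounded expansion.

The proof in~\cite{NOPZ} labels each vertex with the first vertex within distance $\lfloor d/2\rfloor$ of it. A path in the quotient is then lifted to a walk in $G$, assembled from three families of paths, and each vertex of this walk is compared in $\sigma$ with one of the labels. Cort\'es et al.~\cite{CKMOQ} followed the same scheme to refine the bound for $r=1$. Other approaches use heavier tools and reach different conclusions. Pilipczuk~\cite{Pil} extended a consequence of the theorem, on the subchromatic number, by means of low shrubdepth colorings. Drabik et al.~\cite{DDGNPT} found sparse quotients of graphs of bounded merge-width, with parts of bounded weak diameter in place of cliques.

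\myparagraph{Our contribution.} We prove the theorem of~\cite{NOPZ}, with the same bound, from one observation: \emph{outside a single clique, deleting a vertex from $G$ does not change $G^d$.} So we delete the first vertex, make its clique a block, and apply induction. Only the deleted vertex then needs attention, and for the first vertex of an ordering, weak reachability is ordinary distance. The triangle inequality thus takes the place of the lifted walk and of all the order comparisons along it. The proof is in Section~\ref{sec:clustering} and relies on no earlier result.

In Section~\ref{sec:classes} we run the induction once more to obtain the statement about bounded expansion without the theorem of~\cite{HK}. This also improves the bound on the weak $r$-coloring number of the quotient, for one partition and all $r$, from
$$(2^{2dr}+1)\cdot\wcol_{4dr}(G)^{8dr}\qquad\textrm{to}\qquad \wcol_{2d}(G)\cdot\wcol_{2d(r+1)}(G).$$
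We end by correcting a corollary on nowhere dense classes stated in~\cite{NOPZ}.

What is simplified here is the analysis: the partition that the induction produces is the one from~\cite{NOPZ}. Assigning each vertex to the first center near it is an older device, used for instance in the random partitions of C\u alinescu, Karloff, and Rabani~\cite{CKR} and in the neighborhood covers of Grohe, Kreutzer, and Siebertz~\cite{GKS}. The fact behind our observation, that each vertex of a path of length at most $d$ is within $d/2$ of one of its ends, is also standard; see~\cite{DMMY,NOPZ}.

\section{Preliminaries}

\myparagraph{Notation.} Graphs are finite and simple, and $\N=\{0,1,2,\ldots\}$. We write $\dist_G$ for distance in $G$, $N_G[v]$ for the closed neighborhood of $v$, and $\omega(G)$ for the clique number. Given a graph $H$ and a map $f\colon V(H)\to U$, let $f(H)$ be the graph with vertex set $U$ whose edges are the pairs $f(u)f(v)$ with $uv\in E(H)$ and $f(u)\neq f(v)$.

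\myparagraph{Coloring numbers.} Let $\sigma$ be a \emph{vertex ordering} of $G$, that is, a linear order on $V(G)$; its restrictions are also denoted by $\sigma$. For $r\in\N$, the set $\WReach_r[G,\sigma,v]$ consists of the vertices $w$ for which some $v$--$w$ path of length at most $r$ has $w$ as its smallest vertex. The \emph{weak coloring numbers} of Kierstead and Yang~\cite{KY} are
$$\wcol_r(G,\sigma)=\max_{v\in V(G)}|\WReach_r[G,\sigma,v]|\qquad\textrm{and}\qquad\wcol_r(G)=\min_\sigma\wcol_r(G,\sigma).$$
If $x$ is the first vertex of $\sigma$, then $x$ is the smallest vertex of every path that contains it. Hence $\WReach_r[G,\sigma,x]=\{x\}$, and for $v\neq x$ the definition reads
\begin{equation}\label{eq:rec}
\WReach_r[G,\sigma,v]=\WReach_r[G-x,\sigma,v]\cup
\begin{cases}\{x\}&\textrm{if }\dist_G(v,x)\leq r;\\ \emptyset&\textrm{otherwise.}\end{cases}
\end{equation}

\myparagraph{Classes of sparse graphs.} The following notions are needed only in Section~\ref{sec:classes}. A \emph{depth-$r$ minor} is a minor whose branch sets have radius at most $r$. A class has \emph{bounded expansion} if, for each $r$, the depth-$r$ minors of its members have bounded average degree. It is \emph{nowhere dense} if, for each $r$, they have bounded clique number.

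\begin{theorem}[\cite{Zhu}]\label{thm:zhu}
Bounded expansion of a class $\Cc$ is equivalent to the condition that $\sup_{G\in\Cc}\wcol_r(G)<\infty$ for all $r\in\N$.
\end{theorem}

\begin{theorem}[\cite{NO}]\label{thm:nd}
If $\Cc$ is nowhere dense, $r\in\N$, and $\varepsilon>0$, then $\wcol_r(G)=O(|V(G)|^\varepsilon)$ for $G\in\Cc$.
\end{theorem}

\section{Clustering}\label{sec:clustering}

\begin{definition}
A partition $\clust$ of $V(H)$ into cliques of $H$, called \emph{blocks}, is a \emph{clustering} of $H$. Contracting every block to a vertex gives the \emph{quotient} $H/\clust$.
\end{definition}

Our goal is the following.

\begin{theorem}[{\cite[Theorem~7]{NOPZ}}]\label{thm:main}
For every graph $G$, vertex ordering $\sigma$ of $G$, and $d\in\N$, the graph $G^d$ has a clustering $\clust$ such that
$$\wcol_r(G^d/\clust)\leq\wcol_{2dr}(G,\sigma)\qquad\textrm{for all }r\in\N.$$
\end{theorem}

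\begin{proof}
We show by induction on $|V(G)|$ that for every subgraph $H$ of $G^d$ there is a map $f\colon V(H)\to V(G)$ such that
\begin{enumerate}
\item[(a)] $\dist_G(u,f(u))\leq d/2$ for all $u\in V(H)$; and
\item[(b)] $\WReach_r[f(H),\sigma,v]\subseteq\WReach_{2dr}[G,\sigma,v]$ for all $v\in V(G)$ and $r\in\N$.
\end{enumerate}
The case $H=G^d$ gives the theorem: by (a) the non-empty fibers of $f$ form a clustering, and its quotient is $f(H)$ up to isolated vertices.

There is nothing to prove if $G$ has no vertices. Otherwise, let $x$ be the first vertex of $G$ and let $B=\{u\in V(H)\colon\dist_G(u,x)\leq d/2\}$. A path through $x$ between two vertices of $H-B$ is longer than $d$, so
\begin{equation}\label{eq:delete}
H-B\quad\textrm{is a subgraph of}\quad(G-x)^d.
\end{equation}
Take the map $f'$ that induction provides for $G-x$ and $H-B$, and extend it to $f$ by sending $B$ to $x$. Then (a) holds, and $f(H)-x=f'(H-B)$. By~\eqref{eq:rec} and induction, it remains to check for (b) that
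$$\dist_{f(H)}(v,x)\leq r\qquad\textrm{implies}\qquad\dist_G(v,x)\leq 2dr.$$
This is true because, by (a), adjacent vertices of $f(H)$ are at distance at most $d/2+d+d/2=2d$ in~$G$.
\end{proof}

\begin{remark}
Unwinding the induction, we see that $f(u)$ is the first vertex of $\WReach_{\lfloor d/2\rfloor}[G,\sigma,u]$. Hence the additional property recorded in~\cite[Remark~8]{NOPZ} is retained: the vertices of a block have a common weakly $\lfloor d/2\rfloor$-reachable vertex.
\end{remark}

\section{Sparse classes}\label{sec:classes}

The clustering of Theorem~\ref{thm:main} depends on $\sigma$, while the best $\sigma$ depends on $r$. This is why universal orderings are used in~\cite{NOPZ}. We now show that only $r=1$ matters. The next statement is a relative of the bound of Hickingbotham and Wood~\cite{HW} on weak coloring numbers of shallow minors of $G\boxtimes K_t$. To prove it, we repeat the induction above, deleting all the blocks that meet $B$.

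\begin{theorem}\label{thm:any}
Let $G$ be a graph, $d\in\N$, and $\clust$ be any clustering of an induced subgraph $H$ of $G^d$. Then
$$\wcol_r(H/\clust)\leq\omega(H/\clust)\cdot\wcol_{2d(r+1)}(G)\qquad\textrm{for all }r\in\N.$$
\end{theorem}

\begin{proof}
Fix $r,t\in\N$ and put $s=2d(r+1)$. We show by induction on $|V(G)|$ that if $\omega(H/\clust)\leq t$, then for every vertex ordering $\sigma$ of $G$ there is a vertex ordering $\tau$ of $H/\clust$ with
\begin{equation}\label{eq:count}
|\WReach_r[H/\clust,\tau,A]|\leq t\cdot|\WReach_s[G,\sigma,a]|\qquad\textrm{whenever }a\in A\in\clust.
\end{equation}
Again we may assume that $G$ has a vertex. Define $x$ and $B$ as before, and let $\Bb$ be the set of blocks that meet $B$. Since $H$ is induced, $B$ is a clique of $H$, and so $|\Bb|\leq t$. By~\eqref{eq:delete}, the graph $H-\bigcup\Bb$ is a subgraph of $(G-x)^d$, and it is an induced one because $(G-x)^d\subseteq G^d$. Induction gives an ordering of its quotient $(H/\clust)-\Bb$. Put the blocks of $\Bb$ in front to obtain $\tau$.

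For $A\in\Bb$, the left side of~\eqref{eq:count} is at most $t$ and the right side is at least $t$. For $A\notin\Bb$, the inequality holds before $\Bb$ and $x$ are put back. Putting them back adds at most $t$ to the left side, and adds nothing unless a block of $\Bb$ is within distance $r$ of $A$ in $H/\clust$. In that case, as blocks are cliques, $a$ is within distance $2r+1$ of $B$ in $H$. Then $\dist_G(a,x)\leq(2r+1)d+d/2\leq s$, so by~\eqref{eq:rec} the right side grows by $t$.
\end{proof}

\begin{corollary}\label{cor:product}
For every graph $G$ and $d\in\N$, the graph $G^d$ has a clustering $\clust_G$ such that
$$\wcol_r(G^d/\clust_G)\leq\wcol_{2d}(G)\cdot\wcol_{2d(r+1)}(G)\qquad\textrm{for all }r\in\N.$$
In particular, if a class $\Cc$ has bounded expansion, then so does $\{G^d/\clust_G\colon G\in\Cc\}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to an ordering that attains $\wcol_{2d}(G)$. The last vertex of a clique weakly $1$-reaches the whole clique, so $\omega(G^d/\clust_G)\leq\wcol_1(G^d/\clust_G)\leq\wcol_{2d}(G)$. Now use Theorem~\ref{thm:any}, and then Theorem~\ref{thm:zhu}.
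\end{proof}

For $G$ in a nowhere dense class, Corollary~\ref{cor:product} and Theorem~\ref{thm:nd} give
\begin{equation}\label{eq:nd}
\wcol_r(G^d/\clust_G)=O(|V(G)|^\varepsilon)\qquad\textrm{for all fixed }d,r\in\N\textrm{ and }\varepsilon>0.
\end{equation}
It is asserted in~\cite[Corollary~2]{NOPZ} that the quotients can even be chosen to form a nowhere dense class. However, \eqref{eq:nd} allows their clique numbers to grow slowly, and the next example shows that such growth can be unavoidable. That corollary should therefore be replaced by~\eqref{eq:nd}. The other theorems of~\cite{NOPZ} do not depend on it.

\begin{proposition}
There is a nowhere dense class $\{G_k\colon k\geq 8\}$ such that $\omega(G_k^2/\clust)\geq k/2$ for every clustering $\clust$ of $G_k^2$.
\end{proposition}

\begin{proof}
By a theorem of Erd\H os and Sachs~\cite{ES}, there is a $k$-regular graph $G_k$ of girth at least $k$. A graph with a triangle as a depth-$r$ minor has a cycle of length at most $6r+3$. For fixed $r$ this happens for only finitely many $G_k$, so the class is nowhere dense.

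Let $G=G_k$ and let $A$ be a block of $\clust$. The ball of radius $3$ around a vertex of $A$ induces a tree, which contains all paths of length at most $2$ between vertices of $A$. In this tree the closed neighborhoods of the vertices of $A$ pairwise intersect, so by the Helly property they share a vertex $z(A)$. Thus $A\subseteq N_G[z(A)]$.

The sizes of the blocks sum to $|V(G)|$. Hence, for some vertex $x$, the blocks with $z(A)=x$ contain at most one vertex in total. Every other block contains at most two vertices of $N_G[x]$, as $G$ has no cycle of length $3$ or $4$. So $N_G[x]$, which is a clique of size $k+1$ in $G^2$, meets at least $k/2$ blocks, and these are pairwise adjacent in the quotient.
\end{proof}

Finally, it is asked in~\cite{NOPZ} whether a clustering with a sparse quotient can be computed efficiently from $G^d$ alone, without access to $G$. We do not answer this question. For classes of bounded expansion, Theorem~\ref{thm:any} reduces it to finding a clustering whose quotient has bounded clique number.

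\begin{thebibliography}{99}

\bibitem{CKR} G.~C\u alinescu, H.~Karloff, and Y.~Rabani, \emph{Approximation algorithms for the $0$-extension problem}, SIAM J. Comput. \textbf{34} (2005), 358--372.

\bibitem{CKMOQ} P.~P. Cort\'es, P.~Kumar, B.~Moore, P.~Ossona de Mendez, and D.~A. Quiroz, \emph{Subchromatic numbers of powers of graphs with excluded minors}, Discrete Math. \textbf{348} (2025), 114377.

\bibitem{DMMY} C.~Dallard, M.~Milani\v c, A.~Munaro, and S.~Yang, \emph{Layered tree-independence number and clique-based separators}, arXiv:2506.12424, 2025.

\bibitem{DDGNPT} K.~Drabik, M.~Dumas, C.~Geniet, J.~Nowakowski, M.~Pilipczuk, and S.~Toru\'nczyk, \emph{Variants of merge-width and applications}, arXiv:2602.23867, 2026.

\bibitem{ES} P.~Erd\H os and H.~Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe \textbf{12} (1963), 251--257.

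\bibitem{GKS} M.~Grohe, S.~Kreutzer, and S.~Siebertz, \emph{Deciding first-order properties of nowhere dense graphs}, J. ACM \textbf{64} (2017), Art.~17.

\bibitem{HK} J.~van den Heuvel and H.~A. Kierstead, \emph{Uniform orderings for generalized coloring numbers}, European J. Combin. \textbf{91} (2021), 103214.

\bibitem{HW} R.~Hickingbotham and D.~R. Wood, \emph{Shallow minors, graph products and beyond planar graphs}, arXiv:2111.12412, 2021.

\bibitem{KY} H.~A. Kierstead and D.~Yang, \emph{Orderings on graphs and game coloring number}, Order \textbf{20} (2003), 255--264.

\bibitem{NO} J.~Ne\v set\v ril and P.~Ossona de Mendez, \emph{On nowhere dense graphs}, European J. Combin. \textbf{32} (2011), 600--617.

\bibitem{NOPZ} J.~Ne\v set\v ril, P.~Ossona de Mendez, M.~Pilipczuk, and X.~Zhu, \emph{Clustering powers of sparse graphs}, Electron. J. Combin. \textbf{27} (2020), no.~4, P4.17. Statements and their numbers are cited from the version arXiv:2003.03605.

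\bibitem{Pil} M.~Pilipczuk, \emph{Strong odd colorings in graph classes of bounded expansion}, arXiv:2505.15288, 2025.

\bibitem{Zhu} X.~Zhu, \emph{Colouring graphs with bounded generalized colouring number}, Discrete Math. \textbf{309} (2009), 5562--5568.

\end{thebibliography}

\end{document}
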